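\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb, amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\de}{\mathrm{d}}
\newcommand{\m}{\mathrm{m}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\lip}{Lip}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title{A short proof of Obata's theorem for metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Ketterer's theorem that an $RCD^*(K,N)$-space with equality in the Lichnerowicz estimate has maximal diameter. The lower bound for the diameter is derived from the weak Bochner inequality and the Sobolev-to-Lipschitz property by first order calculus. No Hessian, regularity theory, comparison with model spaces or localization is needed, and the argument is the same for all $N\geq 1$.
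\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The purpose of this article is to give an elementary proof of the following theorem, which is the main result of \cite{ketterer}.

\begin{theorem}[Ketterer]\label{main}
Let $(X,\de,\m)$ be an $RCD^*(K,N)$-space, and let $u\in D(L)$ be non-zero.
\begin{itemize}
\item[(i)] If $K>0$, $1<N<\infty$ and $Lu=-\frac{KN}{N-1}u$, then $\diam X=\pi\sqrt{\frac{N-1}{K}}$.
\smallskip
\item[(ii)] If $K=0$, $N=1$, $\diam X\leq\pi$ and $Lu=-u$, then $\diam X=\pi$.
\end{itemize}
\end{theorem}
\noindent
Here $L$ is the Laplacian of $X$ and $D(L)$ is its domain in $L^2(\m)$. As explained in \cite{ketterer}, the maximal diameter theorem \cite{cones} then identifies $X$ as a spherical suspension. The maximal diameter theorem is not used below.

After rescaling to $K=N-1$, the proof has three steps. Bochner's inequality says that the integrable function $|\nabla u|^2+u^2$ is weakly sub-harmonic, and a single test function shows that it is constant, say equal to $1$ (Theorem \ref{identity}). A single test function in the eigenvalue equation then shows that the extreme values of $u$ are $\pm1$ (Lemma \ref{range}). Hence $\arcsin u$ is a $1$-Lipschitz function with oscillation $\pi$. With the Bishop-Gromov inequality one also recovers the form of the eigenfunction, which is obtained in \cite{ketterer} from the suspension structure.

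\begin{corollary}\label{cosine}
Let $X$ and $u$ be as in Theorem \ref{main} with $K=N-1$. Then there are $p,q\in X$ and $c>0$ such that
\[
u=c\cos\de(p,\cdot)\qquad\text{and}\qquad \de(p,\cdot)+\de(q,\cdot)=\pi .
\]
\end{corollary}
\noindent
For $K>0$ and $N>1$, the number $\frac{KN}{N-1}$ is the sharp lower bound for the spectral gap of an $RCD^*(K,N)$-space \cite{eks}. On Riemannian manifolds the equality case is due to Obata \cite{obata}, and the three steps above form a classical proof, see \cite[Chapter 5]{li}. There the second step is immediate, because $\nabla u$ vanishes at the extrema of $u$. On a metric measure space the identity $|\nabla u|^2+u^2=1$ only holds almost everywhere, and it cannot be evaluated at a point.

Ketterer \cite{ketterer} derives this identity from the self-improvement of the Bakry-\'Emery condition and a formula for the Hessian. To reach $\max u=-\min u$ he uses a maximum principle, gradient and volume comparison with one-dimensional models in the manner of Bakry and Qian \cite{bakryqian}, and the Bishop-Gromov inequality. Jiang and Zhang \cite{jiangzhang} independently obtained the result by extending the whole eigenvalue comparison theorem of \cite{bakryqian}. Cavalletti and Mondino \cite{cm}, and in quantitative form Cavalletti, Mondino and Semola \cite{cms}, use localization along the rays of an $L^1$-optimal transport.

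Two works are closer to ours. Mondello \cite[Section 2]{mondello} carries out the three classical steps on stratified spaces. She uses the Hessian on the regular set for the first step, and a barrier together with the Dirichlet eigenvalue problem on $\{u>0\}$ for the second. Fathi, Gentil and Serres \cite{fgs} observed that on $RCD$-spaces the function $|\nabla u|^2+u^2$ can be controlled by the weak Bochner inequality without any Hessian, and the computation in Lemma \ref{sub} is the equality case of theirs. They go on to prove, by ultracontractivity and Stein's method, that the law of $u$ is close to a Beta distribution when the eigenvalue is close to $N>1$. In the equality case their results give the first two steps as well. Thus the outline of our proof is known. What we contribute is that the two non-smooth difficulties in it can be settled in a few lines each, directly from the definition of $L$ (Lemmas \ref{liouville} and \ref{range}). We do not even need to know in advance that $u$ is bounded.

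Section 2 fixes the notation and states the background results. Section 3 contains the gradient identity, and section 4 determines the range of $u$. Theorem \ref{main} and Corollary \ref{cosine} are proved in section 5, and section 6 comments on the hypotheses.

\section{Preliminaries}
\subsection{Calculus on metric measure spaces}
A \textit{metric measure space} $(X,\de,\m)$ is a complete, separable metric space with a locally finite Borel measure. As usual we assume $X=\supp\m$. The \textit{Cheeger energy} $\Ch$ is the $L^2$-lower semi-continuous envelope of the functional $f\mapsto\frac12\int(\lip f)^2d\m$ on Lipschitz functions, where $\lip f$ is the local Lipschitz constant. On its domain $W^{1,2}(X)$ one has $2\Ch(f)=\int|\nabla f|^2d\m$, where $|\nabla f|$ is the minimal weak upper gradient.

We assume that $X$ is \textit{infinitesimally Hilbertian}, that is, $\Ch$ is a quadratic form. Polarization of $|\nabla f|^2$ then gives a symmetric bilinear map $\langle\nabla f,\nabla g\rangle\in L^1(\m)$. A function $f\in W^{1,2}(X)$ belongs to $D(L)$ if there is $Lf\in L^2(\m)$ with
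\begin{equation}\label{parts}
\int_X\langle\nabla f,\nabla g\rangle\, d\m=-\int_X g\,Lf\,d\m\qquad\text{for all }g\in W^{1,2}(X).
\end{equation}
Suppose $\m(X)<\infty$. Then $L1=0$, and $\int Lf\,d\m=0$ for all $f\in D(L)$. We use three standard rules, none of which involves curvature \cite{agsheat,agsriemannian,fot}.
\begin{itemize}
\item[(a)] \textit{Chain rule.} If $f,g\in W^{1,2}(X)$ and $F:\R\to\R$ is Lipschitz and piecewise $C^1$, then $F(f)\in W^{1,2}(X)$ and $\langle\nabla F(f),\nabla g\rangle=F'(f)\langle\nabla f,\nabla g\rangle$. The value given to $F'$ at a corner is irrelevant, since $|\nabla f|=0$ a.e.\ on each level set of $f$.
\smallskip
\item[(b)] \textit{Product rule.} If $f_1,f_2,g\in W^{1,2}(X)$ and $f_1,f_2$ are bounded, then $f_1f_2\in W^{1,2}(X)$ and $\langle\nabla(f_1f_2),\nabla g\rangle=f_1\langle\nabla f_2,\nabla g\rangle+f_2\langle\nabla f_1,\nabla g\rangle$.
\smallskip
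\item[(c)] \textit{Markov property.} For every Borel function $g:X\to[0,1]$ there is $\phi\in D(L)$ with $L\phi=\phi-g$ and $0\leq\phi\leq1$.
\end{itemize}
In (c), $\phi$ is the unique minimizer of $\int(|\nabla\phi|^2+(\phi-g)^2)\,d\m$. The bounds hold because truncation to $[0,1]$ does not increase this functional.

\subsection{Riemannian curvature-dimension condition}
For $K\geq0$ and $N\geq1$ put $\sigma^{(t)}_{K,N}(\theta)=\sin(t\theta\sqrt{K/N})/\sin(\theta\sqrt{K/N})$ if $0<K\theta^2<N\pi^2$. The value is $t$ if $K\theta^2=0$, and $\infty$ if $K\theta^2\geq N\pi^2$.

\begin{definition}[\cite{bast,eks}]
An infinitesimally Hilbertian space is an \textit{$RCD^*(K,N)$-space} if any two probability measures $\rho_0\m$, $\rho_1\m$ with bounded support admit an optimal coupling $\gamma$ and an $L^2$-Wasserstein geodesic $(\rho_t\m)_{t\in[0,1]}$ between them such that
\[
\int\rho_t^{1-\frac1{N'}}d\m\geq\int\Big[\sigma^{(1-t)}_{K,N'}(\de(x,y))\rho_0(x)^{-\frac1{N'}}+\sigma^{(t)}_{K,N'}(\de(x,y))\rho_1(y)^{-\frac1{N'}}\Big]d\gamma(x,y)
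\]
for all $t\in(0,1)$ and $N'\geq N$.
\end{definition}
\noindent
Replacing $\de$ by $\alpha\de$ for $\alpha>0$ turns $K$ into $\alpha^{-2}K$ and $L$ into $\alpha^{-2}L$. Apart from this, the definition enters the proof of Theorem \ref{main} only through the next three theorems. They are background results in \cite{ketterer} as well.

\begin{theorem}[Bonnet-Myers]\label{myers}
A bounded $RCD^*(K,N)$-space is compact and has finite measure. If $K>0$ and $N>1$, every $RCD^*(K,N)$-space has diameter at most $\pi\sqrt{(N-1)/K}$.
\end{theorem}
\noindent
For the first statement see \cite[Section 2]{sturm} and \cite[Section 6]{bast}. The second follows from the measure contraction property $MCP(K,N)$ of \cite{ohta,sturm}, which holds on $RCD^*(K,N)$-spaces by \cite{cast,grs}.

\begin{theorem}[Sobolev-to-Lipschitz property, {\cite[Theorem 6.2]{agsriemannian}}]\label{sobtolip}
On an $RCD^*(K,N)$-space, each $f\in W^{1,2}(X)$ with $|\nabla f|\leq1$ a.e.\ coincides a.e.\ with a $1$-Lipschitz function.
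\end{theorem}
\noindent
Applied to all multiples of $f$, this shows that $f$ is constant if $|\nabla f|=0$ a.e.

\subsection{Bakry-\'Emery condition}
The class of test functions is
\[
D^\infty_+(L)=\{\phi\in D(L):\ \phi\geq0,\ \phi\in L^\infty(\m),\ L\phi\in L^\infty(\m)\}.
\]

\begin{theorem}[Bochner inequality, {\cite[Theorems 5 and 7]{eks}}]\label{bochner}
On an $RCD^*(K,N)$-space with $1\leq N<\infty$, let $f\in D(L)$ with $Lf\in W^{1,2}(X)$, and let $\phi\in D^\infty_+(L)$. Then
\[
\frac12\int_X|\nabla f|^2L\phi\,d\m\geq\int_X\Big(\langle\nabla f,\nabla Lf\rangle+K|\nabla f|^2+\frac1N(Lf)^2\Big)\phi\,d\m .
\]
\end{theorem}

\section{Gradient identity}
In this section and the next, $X$ is an $RCD^*(N-1,N)$-space with $N\geq1$ and $\m(X)<\infty$, and $u\in D(L)$ is a non-zero solution of $Lu=-Nu$.

\begin{lemma}\label{sub}
For every $\phi\in D^\infty_+(L)$ we have $\int_X(|\nabla u|^2+u^2)L\phi\,d\m\geq0$.
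\end{lemma}
\begin{proof}
Since $Lu=-Nu\in W^{1,2}(X)$, Theorem \ref{bochner} applies to $u$ and reads
\begin{equation}\label{first}
\frac12\int_X|\nabla u|^2L\phi\,d\m\geq\int_X\big(Nu^2-|\nabla u|^2\big)\phi\,d\m .
\end{equation}
Let $T_n(t)=\max\{-n,\min\{t,n\}\}$ and $F_n(t)=\int_0^tT_n(s)\,ds$. We use (\ref{parts}) for the pairs $(\phi,F_n(u))$ and $(u,T_n(u)\phi)$. With rules (a) and (b) this gives
\[
\int_XF_n(u)L\phi\,d\m=-\int_XT_n(u)\langle\nabla u,\nabla\phi\rangle\,d\m=\int_X\big(T_n'(u)|\nabla u|^2-NuT_n(u)\big)\phi\,d\m .
\]
The first and the last integrand are bounded by a fixed multiple of $u^2+|\nabla u|^2$. Letting $n\to\infty$, we obtain
\begin{equation}\label{second}
\frac12\int_Xu^2L\phi\,d\m=\int_X\big(|\nabla u|^2-Nu^2\big)\phi\,d\m .
\end{equation}
The claim is the sum of (\ref{first}) and (\ref{second}).
\end{proof}
\noindent
The next lemma is a form of the familiar Liouville property of recurrent Dirichlet forms (compare \cite{fot}). We prove it in a way that requires no regularity of $h$.

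\begin{lemma}\label{liouville}
If $h\in L^1(\m)$ and $\int_Xh\,L\phi\,d\m\geq0$ for all $\phi\in D^\infty_+(L)$, then $h$ is constant a.e.
\end{lemma}
\begin{proof}
Since $\int L\phi\,d\m=0$, we may subtract a constant and assume $\int h\,d\m=0$. Let $g$ be the indicator function of $\{h>0\}$, and take $\phi$ from rule (c). Then $\phi\in D^\infty_+(L)$, and
\[
L\phi=\phi-1\leq0\ \text{ on }\{h>0\},\qquad L\phi=\phi\geq0\ \text{ on }\{h\leq0\}.
\]
So $h\,L\phi\leq0$, and the hypothesis forces $h\,L\phi=0$ a.e. Therefore $L\phi=0$ a.e.\ on $\{h>0\}$, and $L\phi\geq0$ a.e.\ on $X$. It follows that
\[
\int_X|\nabla\phi|^2d\m=-\int_X\phi\,L\phi\,d\m\leq0 .
\]
Thus $\phi$ is constant, and so is $g=\phi-L\phi$. This means that $h>0$ a.e.\ or $h\leq0$ a.e. As $h$ has integral zero, $h=0$ a.e.
\end{proof}

\begin{theorem}\label{identity}
After multiplying $u$ by a positive constant, we have
\begin{equation}\label{one}
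|\nabla u|^2+u^2=1\qquad\m\text{-a.e.}
\end{equation}
\end{theorem}
\begin{proof}
By the two lemmas $|\nabla u|^2+u^2$ is constant a.e. The constant is positive because $u\neq0$.
\end{proof}

\section{The range of the eigenfunction}
We need a substitute for the vanishing of the gradient at a maximum. It comes from testing the equation with a level truncation, the test function that is familiar from the De Giorgi-Stampacchia method.

\begin{lemma}\label{range}
If $u$ satisfies \eqref{one}, then $\esssup u=1$ and $\essinf u=-1$.
\end{lemma}
\begin{proof}
Put $b=\esssup u$. By (\ref{one}) we have $b\leq1$. Since $u\neq0$ and $\int u\,d\m=-\frac1N\int Lu\,d\m=0$, we have $b>0$. For $0<\epsilon<b$ the set $A=\{u>b-\epsilon\}$ has positive measure, and $0<u\leq b$ a.e.\ on $A$. We apply (\ref{parts}) with $f=u$ and $g=(u-b+\epsilon)^+$:
\[
(1-b^2)\,\m(A)\leq\int_A|\nabla u|^2d\m=N\int_Au\,(u-b+\epsilon)\,d\m\leq N\epsilon\,\m(A).
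\]
Dividing by $\m(A)$ and letting $\epsilon\to0$ gives $b=1$. The same argument applies to $-u$.
\end{proof}

\section{Proof of the main theorem}
\begin{proof}[Proof of Theorem \ref{main}]
In case (i) we multiply the distance by $\sqrt{K/(N-1)}$. In both cases $X$ is then an $RCD^*(N-1,N)$-space, $Lu=-Nu$, and we have to show $\diam X=\pi$. The bound $\diam X\leq\pi$ holds by Theorem \ref{myers} in case (i) and by assumption in case (ii). In particular $\m(X)<\infty$, and we can normalize $u$ as in Theorem \ref{identity}.

For $0<a<1$ let $f_a=\arcsin(au)$. Since $|u|\leq1$, the chain rule gives $f_a\in W^{1,2}(X)$ and
\[
|\nabla f_a|^2=\frac{a^2-a^2u^2}{1-a^2u^2}\leq1\qquad\m\text{-a.e.}
\]
By Theorem \ref{sobtolip}, $f_a$ agrees a.e.\ with a $1$-Lipschitz function. Hence Lemma \ref{range} yields
\[
\diam X\geq\esssup f_a-\essinf f_a=2\arcsin a .
\]
Letting $a\to1$, we get $\diam X\geq\pi$.
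\end{proof}
\noindent
For the corollary we also use the Bishop-Gromov inequality (\cite{sturm}, together with \cite{cast,grs} if $N>1$). On an $RCD^*(N-1,N)$-space with $N\geq1$ and $\diam X\leq\pi$, it gives for all $p\in X$ and $0<r\leq\pi$
\begin{equation}\label{bg}
\frac{\m(\bar B_r(p))}{\m(X)}\geq v(r):=\frac{\int_0^r\sin^{N-1}t\,dt}{\int_0^\pi\sin^{N-1}t\,dt}.
\end{equation}
We apply it to the mean value of $\cos\de(p,\cdot)$. Such mean values are also used for a rigidity statement by Erbar and Sturm \cite{erbarsturm}.

\begin{proof}[Proof of Corollary \ref{cosine}]
Normalize so that $\m(X)=1$ and (\ref{one}) holds. By Theorem \ref{sobtolip} we may take $u$ continuous. Since $\m$ has full support, each $f_a$ is then $1$-Lipschitz, and so is $\arccos u=\frac\pi2-\lim_{a\to1}f_a$. By compactness and Lemma \ref{range} there is $p\in X$ with $u(p)=1$. Thus $\arccos u\leq\de(p,\cdot)\leq\pi$, which gives $u\geq\cos\de(p,\cdot)$. On the other hand, Fubini's theorem, (\ref{bg}) and the symmetry $v(r)+v(\pi-r)=1$ give
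\[
\int_X\cos\de(p,\cdot)\,d\m=\int_0^\pi\m(\bar B_r(p))\sin r\,dr-1\geq\int_0^\pi v(r)\sin r\,dr-1=0 .
\]
As $\int u\,d\m=0$, we conclude that $u=\cos\de(p,\cdot)$ a.e., and by continuity everywhere. Likewise $-u=\cos\de(q,\cdot)$ for some $q\in X$. Therefore $\de(p,\cdot)+\de(q,\cdot)=\arccos u+\arccos(-u)=\pi$.
\end{proof}

\section{Final remarks}
The proof of $\diam X\geq\pi$ does not use compactness, volume doubling or a Poincar\'e inequality. It works on any infinitesimally Hilbertian space of finite measure with the Sobolev-to-Lipschitz property, provided that one non-zero solution of $Lu=-Nu$ satisfies (\ref{first}) for all $\phi\in D^\infty_+(L)$.

The linearity of $L$ is essential in section 3, and we have only considered the equality case. The longer methods of \cite{jiangzhang,cm,cms,fgs} also give information when the first eigenvalue is larger than $N$, and those of \cite{cm,cms} apply to essentially non-branching spaces that are not infinitesimally Hilbertian.

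\end{document}
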